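\documentclass[preprint,amsmath,amssymb,prd,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{On the ``free'' and ``charged'' relativistic wave equations without redundant components for spin $s\ge 3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The 8-component Dirac-like equation of Simulik and Vyikon is considered together with its analogues for every half-integer spin $s$. Local Poincar\'e generators of spin $s$ are given in closed form. The main result concerns the interaction with a space-time dependent external field. It is proved that, in any local covariant system of finitely many massive fermions, causal propagation and conservation of probability force every on-shell vertex linear in the field to vanish if it involves a particle with $s\ge3/2$. Such a particle has no charge, no multipole moments and no radiative transitions. Non-minimal couplings of any finite derivative order are allowed. Hence the known solutions of the Velo--Zwanziger problem for constant fields have no local extension to general fields, even with the help of additional massive fermions.
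\end{abstract}

\maketitle

\section{Introduction}

We study relativistic wave equations for massive particles of half-integer spin $s\ge3/2$, both free and in a prescribed external field. The $\Omega^-$ hyperon, the $\Delta$ resonances and the gravitino are the usual reasons for interest in them.

Simulik and Vyikon \cite{SV} proposed a Dirac-like equation for $s=3/2$ with only 8 components. They derived it from canonical quantum mechanics by a nonlocal Foldy--Wouthuysen operator, and left a simple form of its Poincar\'e symmetry for later work. The purpose of removing redundant components is to avoid the difficulties that appear with interaction. Two questions therefore remain: whether the spin-3/2 symmetry is local, and whether the particle can be coupled consistently to a field.

The known couplings fall into two groups. Those of the first group come from a Rarita--Schwinger Lagrangian, and in flat space their causality has been achieved only for special fields. Those of the second group are causal in every field, but lack a positive conserved norm. The belief that some such defect is unavoidable is old; see \cite{RaS,PRS}. To our knowledge it has been proved only for particular families of equations, and the coupling to general backgrounds is listed as an open problem in \cite{DS}.

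Both groups are reviewed in Sections II--IV. Section V answers the first question affirmatively by an elementary construction. The main result, Theorem 2 of Section VI, answers the second negatively, for all local couplings and all half-integer $s\ge 3/2$. It is proved in Sections VII and VIII.

The proof uses ideas from scattering theory. Sum rules that follow from kinematic zeros of helicity amplitudes go back to \cite{AFRF,Tr}, and positivity for spinning particles at unphysical momentum transfer to \cite{MM}. The relation of causality to the growth and sign of amplitudes is developed in \cite{Adams,CEMZ,KKSZ}. The closest modern results are \cite{AKT}, on graviton exchange for spins above 2, and \cite{BPRS}, where bounds of non-forward amplitudes by forward ones show that the mutual scattering of spin-3/2 particles requires gravity. Those works treat the scattering of dynamical particles. Here the field is prescribed, and the required analyticity is derived from the Cauchy problem.

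\section{The Rarita--Schwinger equation}

With $\nabla_\mu=\partial_\mu+iQA_\mu$, the 16-component equation \cite{RS} reads
\begin{equation}\label{rs}
\left(i\gamma^{\mu\nu\rho}\nabla_\nu+m\gamma^{\mu\rho}\right)\psi_\rho=0 .
\end{equation}
Its anticommutators become indefinite in a strong field \cite{JS}, and its characteristics leave the light cone already in a weak one \cite{VZ}. Deser, Pascalutsa and Waldron \cite{DPW} proved acausality for a broad family of non-derivative Pauli terms. A related obstruction for gravitational backgrounds is given in \cite{HM}. The proposed remedies include propagating spin-1/2 components \cite{RaS,Sav} and dynamical gravity, which works for masses of Planck order \cite{DW}.

\section{The Porrati--Rahman equation}

Porrati and Rahman \cite{PR} replaced the mass term of (\ref{rs}) by a non-polynomial function of $F_{\mu\nu}$ lying outside the family of \cite{DPW}. The constraint $\gamma^\mu\psi_\mu=0$ then holds exactly, and propagation is causal, provided $F_{\mu\nu}$ is constant. Further systems of this kind are studied in \cite{BDK,DS,Ben}. All of them assume a constant field.

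\section{The Hurley equation}

For a field in the Lorentz representation $(s,0)$, with generators $S^{\mu\nu}$, one can write \cite{Hu,OS}
\begin{equation}\label{hurley}
\left(\nabla^\mu\nabla_\mu+m^2+\tfrac12 gQ\,S^{\mu\nu}F_{\mu\nu}\right)\varphi=0 .
\end{equation}
There are no constraints, and propagation is causal in every smooth field. However, the natural conserved form pairs $\varphi$ with a second field of opposite chirality and is indefinite. The resulting instabilities for $s=3/2$ are analysed in \cite{Si}.

\section{Equation without redundant components}

Let $n=2s$ be odd. For any $2\times2$ matrix $g$, let $D(g)$ be the restriction of $g^{\otimes n}$ to the $(n+1)$-dimensional space of symmetric spinors. A four-vector $X$ is represented by $\hat X=X^0+\vec X\cdot\vec\sigma$, so that $\det\hat X=X^2$. Complex Lorentz transformations act by $\hat X\mapsto g\hat X\tilde g$ with $g,\tilde g\in SL(2,\mathbb C)$. They are real when $\tilde g=g^\dagger$.

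Put $\vec\Sigma=\mathrm I_{s+1/2}\otimes\vec\sigma$ and $\vec p=-i\vec\partial$, and consider the $2(2s+1)$-component equation
\begin{equation}\label{dirac}
i\partial_0\psi=\begin{pmatrix}m&\vec\Sigma\cdot\vec p\\ \vec\Sigma\cdot\vec p&-m\end{pmatrix}\psi,\qquad \psi=\begin{pmatrix}\psi_1\\ \psi_2\end{pmatrix}.
\end{equation}
For $s=3/2$ this is equation (17) of \cite{SV}. It consists of $s+1/2$ Dirac equations, so its obvious symmetry has spin 1/2.

\medskip\noindent\textbf{Theorem 1.} \emph{The solutions of (\ref{dirac}) carry a local representation of the Poincar\'e group with mass $m$ and spin $s$. Translations act as usual. The generator of $g=\exp(\vec z\cdot\vec\sigma/2)$, $\vec z\in\mathbb C^3$, is the usual Dirac generator plus}
\begin{equation}\label{gen}
\begin{pmatrix}Y&0\\0&Y\end{pmatrix}+\frac1{2m}\begin{pmatrix}Z&Z\\-Z&-Z\end{pmatrix},\qquad Y=\vec z\cdot\left(\vec s-\tfrac12\vec\Sigma\right),\quad Z=[Y,\vec\Sigma\cdot\vec p\,],
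\end{equation}
\emph{where $\vec s$ are the standard spin-$s$ matrices.}

\medskip\noindent\emph{Proof.} Put $\varphi=\psi_1+\psi_2$ and $\chi=\psi_1-\psi_2$. Then (\ref{dirac}) is equivalent to
\begin{equation}\label{kg}
(\Box+m^2)\varphi=0,\qquad m\chi=(i\partial_0-\vec\Sigma\cdot\vec p\,)\varphi .
\end{equation}
Thus $\psi\mapsto\varphi$ is a bijection onto the Klein--Gordon solutions, and its inverse is a differential operator. Define the Lorentz action by $\varphi(x)\mapsto D(g)\varphi(\Lambda^{-1}x)$. The usual Dirac action has $\mathrm I\otimes g$ in place of $D(g)$, so the two generators differ by $\delta\varphi=Y\varphi$. By (\ref{kg}), $\delta\chi=Y\chi+Z\varphi/m$, which is (\ref{gen}).

Write $\varphi=(2\pi)^{-3/2}\sum_\pm\int d^3p\,u_\pm e^{-ipx}$ with $p^0=\pm\sqrt{\vec p^{\,2}+m^2}$. The form
\begin{equation}\label{norm}
\|\varphi\|^2=\sum_\pm\int d^3p\;2p^0\,u_\pm^\dagger D(\hat p/m)^{-1}u_\pm
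\end{equation}
is invariant, and it is positive for both signs of $p^0$ because $n$ is odd. The amplitudes $|2p^0|^{1/2}D(\pm\hat p/m)^{-1/2}u_\pm$ transform by spin-$s$ Wigner rotations. $\blacksquare$

\medskip
The reduction (\ref{kg}) is that of Feynman and Gell-Mann \cite{FG}, and (\ref{norm}) is the standard norm of an $(s,0)$ field \cite{We}. Generators with differential spin parts were used for other arbitrary-spin equations by Nikitin and Fushchych \cite{NF}.

\section{Equation in an external field}

Take finitely many equations (\ref{dirac}), with masses $m_a>0$ and half-integer spins $s_a$, and write them in the variables $\varphi_a$. The norm is the sum of the norms (\ref{norm}). Let $A$ be a real field in any finite-dimensional tensor representation of the Lorentz group. The main example is the electromagnetic potential. The general coupling of strength $\lambda$ is
\begin{equation}\label{int}
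(\Box+m_a^2)\varphi_a=\sum_j\left(\lambda W_1[A]+\lambda^2W_2[A,A]+\dots\right)_{aj}\varphi_j .
\end{equation}
The vertex $G_{ja}$ is defined by
\[
W_1[\epsilon e^{-i(r-p)x}]_{ja}\,ue^{-ipx}=G_{ja}(r,p;\epsilon)\,ue^{-irx}.
\]

Consider smooth backgrounds that are periodic in space and vanish for $|t|\ge t_0$, with $t_0$ arbitrary. For each of them, and for all sufficiently small real $\lambda$, let the linear operator $S$ map the free solution at $t\le-t_0$ to the free solution at $t\ge t_0$. We assume the following.
\begin{itemize}
\item[(L)] \emph{Locality and covariance.} $W_1$ and $W_2$ are Poincar\'e-covariant differential operators of finite order. Their coefficients are, respectively, linear and quadratic in $A$ and finitely many of its derivatives. The operator $S$ commutes with translations by periods. Its kernel equals $1+\lambda S_1+\lambda^2S_2+o(\lambda^2)$ as a distribution, where $S_1,S_2$ are the retarded Born terms of (\ref{int}).
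\item[(U)] \emph{Probability.} $\|S\varphi\|\le\|\varphi\|$.
\item[(C)] \emph{Causality.} The Cauchy data at $t_0$ vanish at distances greater than $2t_0$ from the support of the data at $-t_0$.
\end{itemize}
Parity, time reversal and gauge invariance are not assumed. The higher terms in (\ref{int}) are unrestricted.

\medskip\noindent\textbf{Theorem 2.} \emph{Assume (L), (U), (C), and let $s_a\ge3/2$. Then $G_{ja}(r,p;\epsilon)=0$ for every $j$ and $\epsilon$ whenever $p^2=m_a^2$ and $r^2=m_j^2$.}

\medskip
In a gauge-invariant electromagnetic coupling, $G_{aa}(p,p;\epsilon)=-2Q_a\,p\cdot\epsilon$ on shell. Hence the charge $Q_a$ vanishes, together with all form factors and transition moments of the particle.

Equations with redundant components are covered as well. Let such an equation be $\mathcal L\Psi=(\lambda W_1'+\lambda^2W_2'+\dots)\Psi$. Suppose that $\mathcal L(p)^{-1}$ has only simple poles at $p^2=m_a^2$. Suppose also that free solutions are related to the $\varphi_a$ by mutually inverse covariant differential operators, $\Psi=\sum_a\mathcal B_a\varphi_a$ and $\varphi_a=\mathcal C_a\Psi$. This holds for (\ref{rs}), where $\mathcal C$ takes the $(3/2,0)$ part of $\partial_{[\mu}\psi_{\nu]}$. The columns of each residue of $\mathcal L^{-1}$ are free solutions of the corresponding mass. Therefore
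\[
\mathcal C_a\mathcal L^{-1}=\frac{\mathcal E_a}{m_a^2-p^2},\qquad \mathcal L^{-1}=\sum_a\frac{\mathcal B_a\mathcal E_a}{m_a^2-p^2}+\Pi
\]
with polynomial $\mathcal E_a$ and $\Pi$. The Born terms are then those of (\ref{int}) with $W_1=\mathcal EW_1'\mathcal B$ and $W_2=\mathcal E(W_2'+W_1'\Pi W_1')\mathcal B$.

Two properties of the vertex will be needed. First, $G$ is a polynomial, so its covariance extends to the complex Lorentz group, with the fields transforming by $D_a(g)$. The same holds for the symbol of $W_2$. Second, for complex on-shell momenta,
\begin{equation}\label{herm}
G_{aj}(\bar p,\bar r;\bar\epsilon)=D_a(\hat p^\dagger/m_a)\,G_{ja}(r,p;\epsilon)^\dagger\,D_j(\hat r^\dagger/m_j)^{-1}.
\end{equation}
To see this, note that (U) for both signs of $\lambda$ makes $S_1$ anti-Hermitian. Take real $p,r$ of positive energy with $\vec p\ne\vec r$, and $A=\theta(t)(\epsilon e^{-i(r-p)x}+\mathrm{c.c.})$ with a real cutoff $\theta$. The elements of $S_1$ between the two waves are $(i/2r^0)G_{ja}\int\theta\,dt$ and $(i/2p^0)G_{aj}\int\theta\,dt$. With the weights in (\ref{norm}) this gives (\ref{herm}) for real momenta. A polynomial identity on the real mass shells holds on the complex ones too.

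\section{The bound from causality}

Fix $a$ with $n=2s_a\ge3$, put $m_a=1$, and write $D=D_a$. Fix a real number $\rho\neq1$ and a complex polarization $e$. For parameters $k$ and $b$, define
\begin{gather}
M^2=b^2+1,\quad N^2=b^2+\rho,\quad \hat P=\mathrm{diag}(k,M^2/k),\quad \hat R=\mathrm{diag}(N^2,1),\quad\hat\Delta=b\sigma_1,\nonumber\\
p=P-\Delta,\qquad p'=P+\Delta,\qquad q=R+\Delta,\qquad q'=R-\Delta .\label{kin}
\end{gather}
Then $p^2=p'^2=1$, $q^2=q'^2=\rho$ and $p+q=p'+q'$.

Let $\Lambda_b$ be the Lorentz transformation with $g=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ and $\tilde g=g^T$. Then $q=\Lambda_bq_0$ and $q'=\Lambda_{-b}q_0$, where $\hat q_0=\mathrm{diag}(\rho,1)$. Put $\epsilon=\Lambda_be$ and $\epsilon'=\Lambda_{-b}\bar e$. The second-order amplitude for absorbing $q$ and emitting $q'$ is
\begin{align}
T={}&\sum_j\frac{G_{aj}(p',P+R;\epsilon')\,G_{ja}(P+R,p;\epsilon)}{m_j^2-(P+R)^2}\nonumber\\
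&+\sum_j\frac{G_{aj}(p',P-R;\epsilon)\,G_{ja}(P-R,p;\epsilon')}{m_j^2-(P-R)^2}+T_{\rm c},\label{T}
\end{align}
where the contact term $T_{\rm c}$ comes from $W_2$ and is polynomial in the momenta. Introduce
\begin{equation}\label{M}
B_b=\begin{pmatrix}k&0\\b&1\end{pmatrix},\qquad \mathcal M(k,b)=D(B_b)^{-1}\,T\,D(B_{-b}).
\end{equation}
One has $B_bB_b^T=k\hat p'$ and $B_{-b}B_{-b}^T=k\hat p$. The denominators in (\ref{T}) are $m_j^2-M^2-N^2\mp(k+M^2N^2/k)$. Hence the Laurent coefficients of $\mathcal M$ at $k=\infty$ are polynomials in $b$.

\medskip\noindent\textbf{Lemma 1.} \emph{For every complex $b$, $\mathcal M(k,b)=c\,k^2+O(k)$ as $k\to\infty$, where the matrix $c$ is positive semidefinite and independent of $b$.}

\medskip\noindent\emph{Proof. Step 1: the exact evolution.} Take real $b\ne0$ such that $q^3=(N^2-1)/2\ne0$. Choose the periodic background
\begin{equation}\label{bg}
A=\theta(t)\left(\Lambda_be\;e^{-iqx}+\Lambda_{-b}e\;e^{-iq'x}+\mathrm{c.c.}\right),
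\end{equation}
where $\theta\neq0$ is real, smooth and supported in $|t|<t_0$.

Averaging over a period cell splits $S$ into parts that shift the spatial momentum by reciprocal lattice vectors $\vec\ell$. By (C), each part acts on Cauchy data as $e^{i\vec\ell\cdot\vec x}$ times a convolution with a distribution supported in the ball of radius $2t_0$. By the Paley--Wiener--Schwartz theorem, its symbol is entire in $\vec p$ and is bounded by a polynomial times $\exp(2t_0|\mathrm{Im}\,\vec p\,|)$.

Let $\mathcal S(k)$ be the $2(n+1)\times2(n+1)$ matrix of transitions among the waves
\[
D(B_{-b})u\,e^{-ipx},\qquad D(B_b)u'\,e^{-ip'x}
\]
of the field $a$. Its entries are combinations of the above symbols, multiplied by $e^{2ip^0t_0}$. The coefficients are rational in $k$, with poles only at $0$ and $\pm iM$.

For real $k$ of either sign, the weights of these waves in (\ref{norm}) are $2p^0k^nu^\dagger u$ and $2p^0k^nu'^\dagger u'$. Applying (U) to narrow wave packets gives $\|\mathcal S(k)\|\le1$.

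Let $\Omega=\{\mathrm{Im}\,k\ge0,\ |k|\ge2|M|\}$. In $\Omega$ we have $\mathrm{Im}\,p^3\ge0$, and $p^0-p^3=M^2/k$ is bounded. The factor $e^{2ip^0t_0}$ therefore cancels the exponential growth of the symbols, and $\mathcal S$ is polynomially bounded in $\Omega$.

Each wave in (\ref{bg}) changes $p^3$ by $\pm q^3\ne0$, so $\mathcal S$ has no term of first order. Thus $\mathcal S=1+\lambda^2\mathcal S_2+o(\lambda^2)$. The expansion is uniform on compact subsets of $\Omega$, because the distributions have a common compact support.

For a unit vector $u\in\mathbb C^{2(n+1)}$ we obtain $|u^\dagger\mathcal Su|\le1+C\lambda^2$ on the boundary of $\Omega$, with $C$ independent of $\lambda$. The Phragm\'en--Lindel\"of principle extends this inequality to $\Omega$. Letting $\lambda\to0$ gives
\begin{equation}\label{PL}
\mathrm{Re}\;u^\dagger\mathcal S_2(k)u\le C\qquad(k\in\Omega).
\end{equation}

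\emph{Step 2: the Born term.} Put $\tilde\theta(\nu)=\int\theta e^{i\nu t}dt$ and fix $\delta>0$. For real $k$,
\begin{equation}\label{born}
\mathcal S_2(k)=\frac{i}{2p^0}\int_{\mathrm{Im}\,\nu=\delta}\frac{d\nu}{2\pi}\,\tilde\theta(\nu)\tilde\theta(-\nu)\,\mathcal T(k,\nu).
\end{equation}
Here $\mathcal T$ is the matrix of second-order amplitudes in which the frequency of the wave acting first is raised by $\nu$, and that of the second is lowered by $\nu$. Only terms with one absorption and one emission contribute. The block of $\mathcal T(k,0)$ for $p\to p'$ is $\mathcal M(k,b)$. Each diagonal block is the sum of the forward amplitudes on the two waves.

The poles of $\mathcal T$ lie at $\nu=\pm1+O(1/k)$ and at $\nu=-k+\text{(real constant)}+O(1/k)$. For large $k\in\Omega$ they stay at least $\delta/2$ below the contour, so (\ref{born}) continues analytically to such $k$.

Write $\mathcal T=\sum_l\mathcal T_l(\nu)k^l$. The powers are bounded above, and each $\mathcal T_l$ is rational with poles only at $\nu=\pm1$. Use this series for $|\nu|\le|k|^{1/4}$, and the rapid decrease of $\tilde\theta$ on the rest of the contour. The integral in (\ref{born}) then has an asymptotic expansion $\sum_l t_lk^l$, uniformly in $\Omega$, where $t_l$ is the same integral of $\mathcal T_l$.

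Recall that $2p^0=k+O(1/k)$. A leading term $i(u^\dagger t_lu)k^{l-1}$ with $l>2$ has a real part tending to $+\infty$ along some ray in $\Omega$. For $l=2$ the same happens unless $u^\dagger t_2u\ge0$. Hence (\ref{PL}) gives $t_l=0$ for $l>2$, and $t_2\ge0$.

Now replace $\theta(t)$ by $\theta(t/L)$, take $\delta=1/L$, and let $L\to\infty$. After rescaling $\nu$, the poles move to $\pm L$, where $\tilde\theta$ decreases faster than any power. Dominated convergence gives $t_l/L\to\mathcal T_l(0)\int\theta^2dt$. Therefore
\begin{equation}\label{pos}
\mathcal T(k,0)=\mathcal T_2(0)\,k^2+O(k),\qquad\mathcal T_2(0)\ge0 .
\end{equation}
This holds for infinitely many $b$, and the Laurent coefficients of $\mathcal M$ are polynomial in $b$. So $\mathcal M=c(b)k^2+O(k)$ for all complex $b$ and all $e$. Steps 1 and 2 with $b=0$, a single wave and a single momentum also give $c(0)\ge0$.

\emph{Step 3: independence of $b$.} Consider one of the forward amplitudes in (\ref{pos}) at large $k>0$. The transformation $\Lambda_{\mp b}$ takes its wave to $(q_0,e)$. The particle then has $p^0+p^3=k+O(1)$, $p^0-p^3=O(1/k)$, a bounded component along axis 1, and none along axis 2.

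The real transformations with $g=\exp\left[z\left(\begin{smallmatrix}0&-\rho\\1&0\end{smallmatrix}\right)\right]$ fix $q_0$. One of them, with $z=O(1/k)$, removes the component along axis 1. By covariance, the forward amplitude is therefore unitarily equivalent to $\mathcal M(k+O(1),0)$ with polarization $e+O(1/k)$.

Since $\mathcal M(k,0)$ is sesquilinear in $e$, the diagonal blocks of $\mathcal T_2(0)$ have norm at most $2\|c(0)\|$. Positivity of $\mathcal T_2(0)$ bounds its off-diagonal block, so $\|c(b)\|\le2\|c(0)\|$ for all large real $b$. A bounded polynomial is constant. $\blacksquare$

\section{The sum rule}

We now use Lemma 1 at imaginary $b$, where all pole terms turn out to have the same sign. Put
\[
b=i\beta,\quad \beta>0,\quad\beta^2>\max(1,\rho),\qquad M=i\mu_1,\quad N=i\mu_2,\qquad \kappa=\mu_1\mu_2,
\]
with $\mu_1,\mu_2>0$. For real $k$, the vectors $P$ and $R$ are real and $p'=\bar p$. In terms of
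\begin{equation}\label{w}
w=2P\cdot R=k+\kappa^2/k,\qquad w_j=m_j^2+\mu_1^2+\mu_2^2,
\end{equation}
the denominators in (\ref{T}) are $w_j\mp w$.

The matrix $\hat R\sigma_1$ has eigenvectors $\chi_\pm=(\pm N,1)$ with eigenvalues $\pm N$. Put $g_\tau=\exp(\tau\hat R\sigma_1/N)$ and $\tilde g_\tau=\sigma_1g_\tau^{-1}\sigma_1$. This transformation conjugates $\hat X\sigma_1$ by $g_\tau$, so it fixes $R$ and $\Delta$. Since $N$ is imaginary, $\tilde g_\tau=g_\tau^\dagger$ for real $\tau$, and the transformation is a real boost.

The polarization space is therefore spanned by eigenvectors $\epsilon$ with eigenvalues $e^{2h\tau}$, $h\in\mathbb Z$, and $\bar\epsilon$ has the same eigenvalue as $\epsilon$. Fix such an $\epsilon$ and choose $e=\Lambda_{-b}\epsilon$. Then $\epsilon'=\bar\epsilon$. Finally, put
\[
y=\beta+\mu_1,\qquad v=(1,iy)^{\otimes n},\qquad \xi=B_{-b}(1,iy)^T=(k,M)^T .
\]

\medskip\noindent\textbf{Lemma 2.} \emph{There is a rational function $H$, whose finite poles are simple and lie among the $\pm w_j$, such that}
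\begin{equation}\label{fact}
k^n\,v^\dagger\mathcal M(k,b)\,v=K(k)\,H(w),\qquad K(k)=(k-\kappa)^{n-2h}(k+\kappa)^{n+2h}.
\end{equation}

\noindent\emph{Proof.} Write $\langle\xi|\eta\rangle=\xi_1\eta_2-\xi_2\eta_1$, and let $F=\langle\xi|^{\otimes n}\,T\,\xi^{\otimes n}$. Since $\beta-\mu_1=1/y$, we have $\langle\xi|B_bu\rangle=(ik/y)(u_1-iyu_2)$ for any spinor $u$. Hence $F=(ik/y)^n\,v^\dagger\mathcal Mv$, and it suffices to factorize $F$.

Keep $R$, $\Delta$ and $\epsilon$ fixed, but let $P$ be more general. For any spinors with $\langle\xi|\eta\rangle=1$, define $P$ by
\[
\hat P\sigma_1\xi=M\xi,\qquad \hat P\sigma_1\eta=-M\eta .
\]
Then $P$ is bilinear in $\xi$ and $\eta$, with $P^2=M^2$ and $P\cdot\Delta=0$. The vector $P$ of (\ref{kin}) corresponds to $\xi=(k,M)$ and $\eta\propto(k,-M)$.

Let $\xi_\pm$ and $\eta_\pm$ be the components along $\chi_\pm$. Then
\[
\xi_+\eta_--\xi_-\eta_+=\frac1{2N},\qquad \xi_+\eta_-+\xi_-\eta_+=\frac{w}{4MN^2},\qquad w=2P\cdot R .
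\]
Thus $\xi_+\eta_-$ and $\xi_-\eta_+$ are affine functions of $w$.

Multiply $F$ by the product of the distinct factors $w_j^2-w^2$. The result is a polynomial in $\xi$ and $\eta$. It has degree $2n$ under $(\xi,\eta)\mapsto(z\xi,\eta/z)$. By covariance it is multiplied by $e^{-4h\tau}$ under $(\xi,\eta)\mapsto(g_\tau\xi,g_\tau\eta)$. Both maps preserve $\langle\xi|\eta\rangle=1$. We may therefore keep only the monomials $\xi_+^{\alpha_+}\xi_-^{\alpha_-}\eta_+^{\gamma_+}\eta_-^{\gamma_-}$ with
\[
\alpha_++\alpha_--\gamma_+-\gamma_-=2n,\qquad \alpha_+-\alpha_-+\gamma_+-\gamma_-=-4h .
\]
Each of them equals
\[
\xi_+^{\,n-2h}\,\xi_-^{\,n+2h}\,(\xi_+\eta_-)^{\gamma_-}(\xi_-\eta_+)^{\gamma_+}.
\]
For $\xi=(k,M)$ we have $\xi_\pm=(\pm k-\kappa)/2N$, which gives (\ref{fact}). $\blacksquare$

\medskip\noindent\emph{Proof of Theorem 2.} By Lemmas 1 and 2, $wH(w)=k^{3-n}\left(v^\dagger cv+O(1/k)\right)$ at large $k$. As $n\ge3$, the function $H$ vanishes at infinity, and
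\begin{equation}\label{sum}
\sum\mathrm{Res}\,H=\lim_{w\to\infty}wH(w)=\delta_{n3}\,v^\dagger cv\ \ge0 .
\end{equation}

We compute the residues directly. The equation $w=w_j$ reads $(k-\mu_1^2)(k-\mu_2^2)=m_j^2k$. Its larger root satisfies $k_j>\max(\mu_1^2,\mu_2^2)\ge\kappa$, so $K(\pm k_j)>0$. Put
\[
\hat r_j=\mathrm{diag}\left(k_j-\mu_2^2,\ 1-\mu_1^2/k_j\right)>0 .
\]
At $k=k_j$ the intermediate momentum $P+R$ equals $r_j$. At $k=-k_j$ the intermediate momentum $P-R$ equals $-r_j$. Both are real and on shell. Define
\[
\psi_j^+=G_{ja}(r_j,p;\epsilon)\,\xi^{\otimes n}\big|_{k=k_j},\qquad
\psi_j^-=G_{ja}(-r_j,p;\bar\epsilon)\,\xi^{\otimes n}\big|_{k=-k_j}.
\]

Apply (\ref{herm}) to the left vertex in each term of (\ref{T}). For real $k$ we have $kB_b^{-1}\hat p'=B_b^T=B_{-b}^\dagger$. So the numerator of the pole term in $k^nv^\dagger\mathcal Mv$ at $k=\pm k_j$ is
\[
\psi_j^{\pm\dagger}D_j(\pm\hat r_j/m_j)^{-1}\psi_j^\pm=\pm\,\psi_j^{\pm\dagger}D_j(\hat r_j/m_j)^{-1}\psi_j^\pm .
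\]
The last equality uses that $2s_j$ is odd. The denominators are $w_j\mp w$, so (\ref{sum}) becomes
\begin{equation}\label{rule}
\delta_{n3}\,v^\dagger cv=-\sum_j\sum_\pm\frac{\psi_j^{\pm\dagger}D_j(\hat r_j/m_j)^{-1}\psi_j^\pm}{K(\pm k_j)} .
\end{equation}
The left side is nonnegative, and every term on the right is nonpositive. Hence all $\psi_j^\pm$ vanish. The eigenvectors $\epsilon$ span the polarization space, so at $k=k_j$
\begin{equation}\label{van}
G_{ja}(r_j,p;\epsilon)\,\xi^{\otimes n}=0\qquad\text{for all }\epsilon .
\end{equation}

It remains to remove the special choices. Let $U=\hat r_j\hat p^{-1}=(\hat P\sigma_1+\hat R\sigma_1)(\hat P\sigma_1-b)^{-1}$. The spinor $\xi$ is an eigenvector of $\hat P\sigma_1$. It is not an eigenvector of $\hat R\sigma_1$, because $k_j\ne\pm\kappa$. Thus it is not an eigenvector of $U$.

The complex transformations with $g=\exp[z(U-\frac12\mathrm{tr}\,U)]$ and $\tilde g=\hat p^{-1}g^{-1}\hat p$ fix $p$ and $r_j$, and move $\xi$ through infinitely many directions. By covariance, (\ref{van}) holds with every $g\xi$ in place of $\xi$. The $n$-th powers of $n+1$ distinct directions span the symmetric spinors. Hence $G_{ja}(r_j,p;\epsilon)=0$.

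All non-parallel on-shell pairs $(r,p)$ with $(r-p)^2=\rho$ form one orbit of the complex Lorentz group. Indeed, after setting $\hat p=1$, the matrix $\hat r$ is non-scalar with fixed trace and determinant, so it is unique up to conjugation. Thus $G_{ja}$ vanishes on this orbit. As $\rho$ runs over the real numbers other than 1, these orbits contain a dense set of real on-shell pairs. The polynomial $G_{ja}$ therefore vanishes on the whole product of the mass shells. $\blacksquare$

\medskip
The proof gives two further statements.

First, light waves are enough to exclude a charge. Take a vector potential, $\rho=0$, and only polarizations with $e\cdot q_0=0$. This restriction is preserved by each transformation used above. Condition (C) is then needed only for the backgrounds (\ref{bg}) and their one-wave version, that is, for weak and slowly switched vacuum waves. We obtain $G_{aa}(p+q,p;\epsilon)=0$ for complex $q\ne0$ with $q^2=p\cdot q=\epsilon\cdot q=0$. Taking $\epsilon=p$ and $q\to0$ gives $Q_a=0$.

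Second, Lemma 2 and the signs of the residues do not use (C). If $\mathcal M$ were $o(k^{n-1})$, then $wH$ would tend to zero and every residue would vanish. So, if the on-shell vertex is nonzero and obeys (\ref{herm}), some amplitude $\mathcal M$ grows at least as $k^{2s-1}$ at fixed momentum transfer, whatever the contact terms. For $s\ge5/2$ this growth already contradicts Lemma 1. For $s=3/2$ the growth $k^2$ is allowed, and the contradiction comes from its coefficient, through (\ref{rule}).

\section{Brief conclusions}

The equation of \cite{SV} has a local spin-3/2 symmetry with the generators (\ref{gen}), and the same is true for every half-integer spin. In the free case the redundant components can thus be removed without loss of locality.

Their removal does not cure the interaction. By Theorem 2, no local covariant equation for a charged particle of half-integer spin $s\ge3/2$ is both causal and probability-conserving in general weak fields. This goes beyond \cite{VZ,DPW} in that the couplings, the spin, the tensor type of the field and the finite set of accompanying massive fermions are all arbitrary. In particular, the equations of \cite{PR,BDK,DS,Ben} cannot be completed by terms with derivatives of $F_{\mu\nu}$ so as to satisfy (L), (U) and (C).

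The main assumptions cannot be dropped. For $s=1/2$ the Dirac equation satisfies all three conditions. Equation (\ref{hurley}) satisfies (L) and (C), but not (U). Minimal coupling in (\ref{dirac}) is causal and conserves $\int\psi^\dagger\psi\,d^3x$, but it is not covariant under the spin-$s$ action. Its Pauli term contains $\vec\Sigma$, while by the Wigner--Eckart theorem the only vector operators in a spin-$s$ multiplet are multiples of $\vec s$. It describes $s+1/2$ particles of spin 1/2.

The theorem does not treat integer spins or couplings that begin at second order in the field. Nor does it exclude effective descriptions with a cutoff, infinite towers of states, or nonlocal dependence on the field such as gravitational back-reaction \cite{DW}. A causal theory of a charged spin-3/2 particle with positive probability must go outside the class of local equations with finitely many components in a prescribed flat-space background.

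\begin{thebibliography}{99}
\bibitem{SV} V. Simulik and I. Vyikon, arXiv:2204.05167.
\bibitem{RaS} A. F. Ra\~nada and G. Sierra, Phys. Rev. D \textbf{22}, 2416 (1980).
\bibitem{PRS} M. Porrati, R. Rahman and A. Sagnotti, arXiv:1011.6411.
\bibitem{DS} W. Delplanque and E. Skvortsov, arXiv:2406.14148.
\bibitem{AFRF} V. de Alfaro, S. Fubini, G. Rossetti and G. Furlan, Phys. Lett. \textbf{21}, 576 (1966).
\bibitem{Tr} T. L. Trueman, Phys. Rev. Lett. \textbf{17}, 1198 (1966).
\bibitem{MM} G. Mahoux and A. Martin, Phys. Rev. \textbf{174}, 2140 (1968).
\bibitem{Adams} A. Adams, N. Arkani-Hamed, S. Dubovsky, A. Nicolis and R. Rattazzi, JHEP \textbf{10}, 014 (2006).
\bibitem{CEMZ} X. O. Camanho, J. D. Edelstein, J. Maldacena and A. Zhiboedov, arXiv:1407.5597.
\bibitem{KKSZ} M. Kolo\u{g}lu, P. Kravchuk, D. Simmons-Duffin and A. Zhiboedov, arXiv:1904.05905.
\bibitem{AKT} N. Afkhami-Jeddi, S. Kundu and A. Tajdini, JHEP \textbf{04}, 056 (2019).
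\bibitem{BPRS} B. Bellazzini, A. Pomarol, M. Romano and F. Sciotti, arXiv:2507.12535.
\bibitem{RS} W. Rarita and J. Schwinger, Phys. Rev. \textbf{60}, 61 (1941).
\bibitem{JS} K. Johnson and E. C. G. Sudarshan, Ann. Phys. \textbf{13}, 126 (1961).
\bibitem{VZ} G. Velo and D. Zwanziger, Phys. Rev. \textbf{186}, 1337 (1969).
\bibitem{DPW} S. Deser, V. Pascalutsa and A. Waldron, Phys. Rev. D \textbf{62}, 105031 (2000).
\bibitem{HM} T.-P. Hack and M. Makedonski, arXiv:1106.6327.
\bibitem{Sav} K. G. Savvidy, arXiv:1005.3455.
\bibitem{DW} S. Deser and A. Waldron, Nucl. Phys. B \textbf{631}, 369 (2002); see also A. Krawczyk, K. A. Meissner, H. Nicolai and B. Sikorski, arXiv:2606.17139.
\bibitem{PR} M. Porrati and R. Rahman, arXiv:0906.1432.
\bibitem{BDK} K. Benakli, C. A. Daniel and W. Ke, arXiv:2302.06630.
\bibitem{Ben} K. Benakli, arXiv:2603.24670.
\bibitem{Hu} W. J. Hurley, Phys. Rev. D \textbf{4}, 3605 (1971).
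\bibitem{OS} A. Ochirov and E. Skvortsov, Phys. Rev. Lett. \textbf{129}, 241601 (2022).
\bibitem{Si} H. M. Siahaan, arXiv:2611.30225.
\bibitem{FG} R. P. Feynman and M. Gell-Mann, Phys. Rev. \textbf{109}, 193 (1958).
\bibitem{We} S. Weinberg, Phys. Rev. \textbf{133}, B1318 (1964).
\bibitem{NF} A. G. Nikitin and W. I. Fushchych, Theor. Math. Phys. \textbf{34}, 203 (1978).
\end{thebibliography}

\end{document}
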